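\documentclass[sort&compress]{elsarticle}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{example}{Example}
\newproof{proof}{Proof}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\Zero}{\mathbf{0}}
\newcommand{\One}{\mathbf{1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\supp}{supp}
\newcommand{\kp}{k_+}
\newcommand{\km}{k_-}
\newcommand{\BALL}{\cB(n,t,\kp,\km)}
\newcommand{\eqdef}{\triangleq}
\newcommand{\sm}{\setminus}

\begin{document}

\title{On the Classification of Tilings of\\ Asymmetric Limited-Magnitude Balls}
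\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We ask which limited-magnitude balls $\BALL$ tile $\Z^n$, for all
  $2\leq t<n$ and without assuming that the tiling is a lattice or is
  periodic. We prove that $\cB(n,t,1,0)$ tiles if and only if $n=t+1$,
  $n=2t+1$, or $(n,t)=(23,3)$. We also prove that, whenever
  $\km<\kp<(t+1)\km$, the tilings are exactly the lifts of perfect codes
  in the Hamming metric. In this range there are therefore no tilings
  with $t\geq 3$, and no lattice tilings at all.

  We also construct lattice and non-lattice tilings that are not lifts
  of perfect codes.
\end{abstract}

\maketitle

\section{Introduction}

A multi-level flash memory stores a vector of integers. Its typical errors
move a few of the entries by a small amount, and more readily in one
direction than in the other \cite{CasSchBohBru10}. For $n\geq t\geq 1$ and
$\kp\geq\km\geq 0$, the possible error vectors form the ball
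\[
\BALL\eqdef\{\vx\in\Z^n : \wt(\vx)\leq t,\ -\km\leq x_i\leq\kp
\text{ for all } i\},
\]
where $\wt$ is the Hamming weight. A perfect code for this channel is a
tiling of $\Z^n$ by translates of the ball. The basic problem is to decide
which of these balls tile. For $t=n$ the ball is a cube, and it does.

The case $t=1$ is the classical subject of crosses, semi-crosses and
quasi-crosses \cite{SteSza94,Sch12}. For $t\geq2$, the chair
$\cB(n,n-1,k,0)$ lattice-tiles $\Z^n$ \cite{Ste90,BuzEtz13}, and
$\cB(n,n-2,k,0)$ does not when $n\geq4$ \cite{BuzEtz13}. Buzaglo and Etzion
\cite{BuzEtz11} posed the existence of further perfect codes as a major
problem. Wei and Schwartz \cite{WeiSch22} began the general study. They
obtained tilings from perfect codes in the Hamming metric, excluded several
ranges of parameters, and found the dimensions in which $\cB(n,2,1,0)$ and
$\cB(n,2,2,0)$ lattice-tile. Subsequent work concerns lattice tilings,
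mostly with $t=2$. The ball $\cB(n,2,1,1)$ was settled in
\cite{ZhaLiaGe23}, and $\cB(n,2,k+1,k)$ was treated in \cite{GuaWeiXia25}
and settled in \cite{LeuTaoWanZha25}. The last paper also settles
$\cB(n,2,3,0)$, and excludes large $n$ when $t=2$, $\kp>\km$ and
$\kp+\km+1$ is composite. Congruence obstructions for $\kp=\km$ appear in
\cite{Xia26}. We know of no paper that settles a pair $\kp>\km$ for all $t$,
even for lattices.

Our aim is to classify tilings for every number of errors, every dimension,
and arbitrary sets of centers. We prove the following for $2\leq t<n$.
\begin{itemize}
\item The ball $\cB(n,t,1,0)$ tiles $\Z^n$ if and only if $n=t+1$, $n=2t+1$,
  or $(n,t)=(23,3)$ (Theorem~\ref{th:binary}). This is the analogue, for
  asymmetric errors of magnitude one, of the classification of the
  parameters of binary perfect codes.
\item If $\km<\kp<(t+1)\km$, then every tiling by $\BALL$ is the lift of a
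  perfect code in the Hamming metric (Theorem~\ref{th:proper}). Hence there
  is no tiling for $t\geq3$, and no lattice tiling for $t=2$. Whether a
  non-lattice tiling with $t=2$ exists is equivalent to the classical open
  problem of perfect $2$-error-correcting codes.
\end{itemize}
The second result covers every pair with $\km<\kp<3\km$ for all $t\geq2$,
and every pair $\kp>\km>0$ for all $t\geq\kp/\km$. Wei and Schwartz also
asked whether there are further splittings, and non-lattice tilings, beyond
those coming from perfect codes. We construct tilings of both kinds that are
not lifts of perfect codes, though their parameters are those of perfect
codes.

The second result follows from a count along the axes through a point just
outside a tile. The first needs a global argument, in which we average over
translates of a tiling and compare two kinds of defects. Averaging of this
sort was recently used by Chen, Huang and Luo \cite{CheHuaLuo26} in their
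proof of the Golomb--Welch conjecture. The quantity we average extends the
count of differences used for $t=2$ in \cite{WeiSch22}. Our bound on the
dimension adapts Tits' argument for Steiner systems \cite{Tit64}.

Section~\ref{sec:prelim} fixes notation and quotes the results we need.
Section~\ref{sec:construct} gives the construction, and
Section~\ref{sec:non} proves the two classification theorems.
Section~\ref{sec:conclude} summarizes them and lists the cases that remain
open.

\section{Preliminaries}
\label{sec:prelim}

Write $[n]\eqdef\{1,\dots,n\}$, let $\ve_i$ be the $i$-th unit vector, and
put $\One_S\eqdef\sum_{i\in S}\ve_i$. We abbreviate $\cB\eqdef\BALL$ and
$q\eqdef\kp+\km+1$. A set $C\subseteq\Z^n$ is a \emph{tiling} if the
\emph{tiles} $\vc+\cB$, $\vc\in C$, partition $\Z^n$. Its elements are
\emph{codewords}, and its density is $1/|\cB|$. Each $\vx\in\Z^n$ is then
uniquely of the form $\vc(\vx)+\vb$ with $\vc(\vx)\in C$ and $\vb\in\cB$. We
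say that $\vc(\vx)$ \emph{covers} $\vx$ with \emph{offset} $\vb$. We
constantly use the fact that
\begin{equation}
  \label{eq:pack}
  \text{two codewords whose difference lies in $\cB-\cB$ are equal.}
\end{equation}

Reduction modulo $q$ maps $\cB$ bijectively onto the Hamming ball of radius
$t$ in $\Z_q^n$. Consequently, the tilings that are invariant under $q\Z^n$
are exactly the \emph{lifts}, that is, the preimages in $\Z^n$, of perfect
$t$-error-correcting codes in $\Z_q^n$. The following is known about such
codes.

\begin{theorem}
  \label{th:hamming}
  Let $2\leq t<n$ and $q\geq2$, and suppose that $\Z_q^n$ contains a perfect
  $t$-error-correcting code in the Hamming metric.
  \begin{enumerate}[(i)]
  \item If $q$ is a prime power \cite{Tie73,ZinLeo73}, or if $t\geq3$
    \cite{Reu77,Bes83,Hon84,Hon86}, then $(q,n,t)$ is $(2,2t+1,t)$,
    $(2,23,3)$ or $(3,11,2)$.
  \item If the code is a subgroup, then $q$ is a prime power \cite{Len72}.
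  \end{enumerate}
\end{theorem}

\begin{theorem}[Wei and Schwartz \cite{WeiSch22}]
  \label{th:ws}
  If $\kp>\km>0$ and $t<n\leq2t$, then $\BALL$ does not tile $\Z^n$.
\end{theorem}

\subsection{Averaging over Tilings}
\label{sec:average}

The tilings by $\cB$ form a compact translation-invariant subset of
$\{0,1\}^{\Z^n}$. If this set is non-empty, it carries a
translation-invariant probability measure, which we fix. Let $F(\vx)$ be a
quantity determined by the pattern of the tiling within a fixed distance of
$\vx$. Its expectation $\langle F\rangle$ does not depend on $\vx$. The
\emph{density} of a family of locally defined objects is the expected number
of them located at a given point.

By translation invariance, double counting between objects at bounded
distance is valid for densities. Also, if $F\geq0$ and $\langle F\rangle=0$,
then for almost every tiling $F$ vanishes at all points.

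\section{Construction of Tilings}
\label{sec:construct}

We show that the layers of a lifted binary perfect code can be shifted
independently of each other.

\begin{theorem}
  \label{th:construct}
  Let $1\leq t<n$, let $C_0$ be the lift of a perfect $t$-error-correcting
  code in $\Z_2^n$, and put $\ell(\vx)\eqdef x_2+\dots+x_n$. For every
  function $\epsilon:\Z\to\{0,1\}$, the set
  \[ C_\epsilon\eqdef\{\vc+\epsilon(\ell(\vc))\ve_1 : \vc\in C_0\} \]
  is a tiling by $\cB(n,t,1,0)$. Uncountably many of these tilings are not
  finite unions of cosets of a lattice.
\end{theorem}

\begin{proof}
  Fix a line $\vy+\Z\ve_1$, and consider the tiles of $C_0$ that meet it.
  Suppose one of them has a center $\vc$ which differs from $\vy$ in fewer
  than $t$ of the last $n-1$ coordinates. Then the tiles centered on
  $\vc+2\Z\ve_1$ cover the whole line. If there is no such tile, all the
  centers satisfy $\ell(\vc)=\ell(\vy)-t$. In both cases the tiles that meet
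  the line are shifted by a common multiple of $\ve_1$, so they still
  partition it. Thus $C_\epsilon$ is a tiling.

  The function $\ell$ takes infinitely many values on $C_0$, and
  $\vc+\ve_1\notin C_0$ for $\vc\in C_0$. Hence there are uncountably many
  distinct sets $C_\epsilon$. Only countably many subsets of $\Z^n$ are
  finite unions of cosets of a lattice.
\qed\end{proof}

\begin{example}
  \label{ex:twist}
  Take the repetition code of length $n=2t+1$. Then $\ell$ is even on $C_0$,
  and the choice $\epsilon(2h)=h\bmod2$ gives the lattice
  $\Lambda=\{\vc+\frac12\ell(\vc)\ve_1 : \vc\in C_0\}$. The group
  $G=\Z^n/\Lambda$ has order $2^{2t}$. The images $s_i$ of the unit vectors
  satisfy $2s_1=0$ and $2s_j=s_1\neq0$ for $j\geq2$. Hence
  $G\cong\Z_4\times\Z_2^{2t-2}$, and $\Lambda$ is not a lift. For $t=2$ one
  may take
  \[ (2,0,0),\ (1,0,0),\ (1,1,0),\ (1,0,1),\ (3,1,1)\in\Z_4\times\Z_2^2. \]
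  The sums of at most two distinct elements of this list give each element
  of the group once. The arXiv version of \cite{WeiSch22} reports that a
  computer search excludes this group, so that report needs to be corrected.
  The list of dimensions given there is unaffected.
\end{example}

\section{Nonexistence Results}
\label{sec:non}

Throughout this section $2\leq t<n$. The two subsections are independent.

\subsection{Tilings with $\km>0$}

Assume $\km<\kp<(t+1)\km$, and put $\delta\eqdef\kp-\km$ and
$\mu\eqdef\min\{\delta,\km\}$. Then
\begin{equation}
  \label{eq:delta}
  1\leq\delta<t\mu\leq t\km.
\end{equation}
Let $C$ be a tiling with $\Zero\in C$. By Theorem~\ref{th:ws},
$n\geq2t+1$. We shall prove that $-q\ve_n\in C$.

For $R\subseteq[n-1]$ with $|R|\leq t-2$, consider the point
\[ \vz=\vz_R\eqdef\One_R-(\km+1)\ve_n, \]
which lies just below the tile $\cB$. For $l\in[n-1]\sm R$, the \emph{near
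points} on axis $l$ are $\vz+s\ve_l$ with $1\leq|s|\leq\km$. For
$j\in[n-1]$, the \emph{far points} on axis $j$ are the $\delta$ points
$\vz-v\ve_j$ with $\km<v\leq\kp$.

A codeword is \emph{low} if its last coordinate is $-q$. If a low codeword
covers $\vz$ or a near point, the offset is $\kp\ve_n+\vu$ with $u_n=0$ and
$\wt(\vu)\leq t-1$. A codeword is \emph{light on axis $l$} if it equals
$\vz+s\ve_l-\vb$, where $1\leq|s|\leq\km$, $b_l=b_n=0$, and $\vb$ has exactly
$t$ non-zero entries, all in $[\km+1,\kp]$. Such a codeword determines $l$
and $s$. It covers the near point $\vz+s\ve_l$ and the $t$ far points
$\vz-b_j\ve_j$, $j\in\supp\vb$.

\begin{lemma}
  \label{lem:types}
  Let $l\in[n-1]\sm R$ and $|s|\leq\km$, and let $\vb$ be the offset of
  $\vy\eqdef\vz+s\ve_l$.
  \begin{enumerate}[(i)]
  \item If $\vc(\vy)$ is not low, then $b_n=0$, $\wt(\vb)=t$, and $b_j>\km$
    for all $j\in\supp\vb$, except possibly for $j=l$ when $s\neq0$.
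  \item Suppose $\vc(\vy)\neq\vc(\vz)$ and $\vc(\vy)$ is not low. If $b_l=0$
    or $1\leq s\leq\delta$, then $\vc(\vy)$ is light on axis $l$.
  \item Suppose $\vc(\vy)\neq\vc(\vz)$, $s<0$ and $b_l\neq0$. Then
    $b_l-s>\kp$, and $\vc(\vy)$ is a codeword that is not light and covers
    all far points on axis $l$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Put $\vu\eqdef\One_R+s\ve_l$, a vector of $\cB$ of weight at most $t-1$.
  Since $\vy\notin\cB$, \eqref{eq:pack} shows that
  \[ -\vc(\vy)=(\km+1)\ve_n+\vb-\vu\notin\cB-\cB. \]
  Assume $\vc(\vy)$ is not low, that is, $b_n\neq\kp$. If $b_n\neq0$, the
  displayed vector is
  $(\vb+(\kp-b_n)\ve_n)-(\vu+(\delta-1-b_n)\ve_n)\in\cB-\cB$. So $b_n=0$,
  and then $\wt(\vb)=t$, since otherwise $(\km+1)\ve_n+\vb\in\cB$. Moving
  the term $b_j\ve_j$ from $\vb$ to $\vu$ shows that
  \begin{equation}
    \label{eq:range}
    u_j-b_j\notin[-\km,\kp]\qquad\text{for all } j\in\supp\vb.
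  \end{equation}
  When $u_j\in\{0,1\}$ this forces $b_j>\km$, which proves (i).

  If $b_l\neq0$ and $\vc(\vy)$ does not cover $\vz$, then
  $b_l-s\notin[-\km,\kp]$. For $s>0$ this means $s-b_l>\km$. If $\vc(\vy)$
  is not low, \eqref{eq:range} then gives $s-b_l>\kp$, and so $s>\delta$.
  With (i), this proves (ii). For $s<0$ it means $b_l-s>\kp$, so $\vc(\vy)$
  is not light. Also $1\leq b_l-s-v\leq\kp$ for $\km<v\leq\kp$, which
  proves (iii).
\qed\end{proof}

Given a set of axes $L\subseteq[n-1]\sm R$, let $n_l$ be the number of
codewords that are light on axis $l\in L$. Let $f_j\leq\delta$ be the number
of far points on axis $j$ that all these codewords cover together. Tiles are
disjoint, so
\begin{equation}
  \label{eq:count}
  t\sum_{l\in L}n_l\leq\sum_{j\in[n-1]}f_j.
\end{equation}

\begin{lemma}
  \label{lem:low}
  Let $|R|\leq\min\{1,t-2\}$. If a low codeword covers $\vz_R$ with offset
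  $\kp\ve_n+\vu$, then $\wt(\vu)\leq|R|$.
\end{lemma}

\begin{proof}
  Suppose $\wt(\vu)>|R|$. Enlarge $R$ by $t-1-\wt(\vu)$ elements of $[n-1]$
  outside $R\cup\supp\vu$. The same codeword covers the new point $\vz$. Now
  $|R|\leq t-2$, $\wt(\vu)=t-1$, and $J\eqdef R\cup\supp\vu$ has at most $t$
  elements. Take $L\eqdef[n-1]\sm J$, so that $|L|\geq t$.

  Let $l\in L$. A near point $\vz+s\ve_l$ is not covered by $\vc(\vz)$, since
  the offset would have weight $t+1$. Another low codeword covering it, with
  offset $\kp\ve_n+\vu'$, would differ from $\vc(\vz)$ by
  $(\vu+s\ve_l)-\vu'\in\cB-\cB$. Hence, by Lemma~\ref{lem:types}, the near
  points with $1\leq s\leq\mu$ are covered by light codewords. Moreover,
  either the same holds for all $s<0$, or $f_l=0$. In both cases
  $tn_l-f_l\geq t\mu$, by \eqref{eq:delta}. Now \eqref{eq:count} gives
  $t^2\mu\leq\sum_{j\in J}f_j\leq t\delta$, contradicting \eqref{eq:delta}.
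\qed\end{proof}

\begin{lemma}
  \label{lem:islow}
  The codeword covering $\vz=\vz_\varnothing$ is low.
\end{lemma}

\begin{proof}
  Suppose not. By Lemma~\ref{lem:types}(i), $\vc(\vz)=\vz-\vw$, where $\vw$
  has $t$ non-zero entries, all in $[\km+1,\kp]$, on a set
  $T\subseteq[n-1]$. Take $L\eqdef[n-1]\sm T$. Then $|L|\geq t$, and
  $\vc(\vz)$ covers no near point on an axis of $L$.

  Let $\vz+s\ve_l-\vb$ be light on an axis $l\in L$. Its difference from
  $\vc(\vz)$ is $\vw+s\ve_l-\vb$. If $j\in T\cap\supp\vb$, this difference
  equals both
  \[ (\vw-w_j\ve_j+s\ve_l)-(\vb-w_j\ve_j)\quad\text{and}\quad
     (\vw-b_j\ve_j)-(\vb-b_j\ve_j-s\ve_l). \]
  The first expression shows that it lies in $\cB-\cB$ when $w_j\leq b_j$,
  and the second does so when $w_j>b_j$. Hence $f_j=0$ for $j\in T$, and
  \eqref{eq:count} becomes
  \begin{equation}
    \label{eq:count2}
    \sum_{l\in L}(tn_l-f_l)\leq0.
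  \end{equation}

  Next, suppose a low codeword covers a near point $\vz+s\ve_l$, $l\in L$,
  with offset $\kp\ve_n+\vu$ and $u_l=0$. It equals
  \[ \vc'=\vz-\kp\ve_n-\vw',\qquad \vw'=\vu-s\ve_l\in\cB, \]
  and $\wt(\vw')=t$ because it does not cover $\vz$. We call it
  \emph{exceptional}. By \eqref{eq:pack} there is at most one exceptional
  codeword. The only near point it can cover on an axis $j$ is
  $\vz-w'_j\ve_j$.

  We claim that $f_l>0$ implies $n_l\geq\km$ for $l\in L$. By
  Lemma~\ref{lem:types}, each of the $\km$ near points with $s<0$ is then
  covered by a light codeword or by $\vc'$. If $\vc'$ covers one of them,
  then $1\leq w'_l\leq\km$, so $\vw'+\ve_l\in\cB$. A low codeword covering
  $\vz+\ve_l$ would then equal $\vc'$ by \eqref{eq:pack}, which is
  impossible. So $\vz+\ve_l$ is covered by a light codeword, and the claim
  follows. Since $t\km>\delta$, the claim and \eqref{eq:count2} force
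  $n_l=0$ for all $l\in L$.

  Thus each $\vz+\ve_l$, $l\in L$, is covered by a low codeword, with an
  offset $\kp\ve_n+\vu$. Here $\wt(\vu)\leq1$. This is clear for $t=2$, and
  for $t\geq3$ it is Lemma~\ref{lem:low} with $R=\{l\}$. In particular, the
  codeword can be exceptional only if $t=2$. If it is not exceptional, then
  $\vu=-\km\ve_l$, as it does not cover $\vz$, and it equals
  \begin{equation}
    \label{eq:nonexc}
    \vz-\kp\ve_n+(\km+1)\ve_l.
  \end{equation}
  By \eqref{eq:pack}, this happens for at most one $l$. Since $|L|\geq2$, we
  conclude that $t=2$ and that $\vc'$ exists, with $w'_l=-1$ for some
  $l\in L$.

  Relabel so that $T=\{1,2\}$ and $w'_3=-1$. For any other $l\in L$, either
  $w'_l=-1$, or \eqref{eq:nonexc} is a codeword. In the latter case its
  difference from $\vc'$ is $(\km+1)\ve_l+\vw'$, which lies in $\cB-\cB$
  unless $w'_l=\kp$. As $\wt(\vw')=2$, we get $L=\{3,4\}$, $n=5$, and
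  $w'_4\in\{-1,\kp\}$. For $l=3,4$, the point $\vz-\ve_l$ is covered neither
  by $\vc'$ nor by a light codeword. By Lemma~\ref{lem:types} it is covered
  by
  \[ \vc_l=\vz-(\kp+1)\ve_l-v_l\ve_{j_l},\qquad j_l\neq l,\quad
     \km<v_l\leq\kp. \]
  Three cases remain.
  \begin{enumerate}
  \item If $w'_4=\kp$, then
    $\vc_4-\vc'=(\kp\ve_5-\ve_3)-(\ve_4+v_4\ve_{j_4})$ is a non-zero element
    of $\cB-\cB$.
  \item If $w'_4=-1$ and $\delta\geq2$, then $\km\geq2$ by \eqref{eq:delta}.
    The near point $\vz+2\ve_3$ is covered by a low codeword, by
    Lemma~\ref{lem:types}(ii). Since $\vw'+2\ve_3\in\cB$, that codeword is
    $\vc'$ by \eqref{eq:pack}. But $\vc'$ does not cover this point.
  \item If $\delta=1$, then $v_3=v_4=w_1=w_2=\kp$. Comparing $\vc_l$ with
    $\vc(\vz)$ gives $j_l\notin T$. So $\vc_3-\vc_4$ is one of
    $\ve_4-\ve_3$, $(\kp+1)(\ve_4-\ve_3)$, $\kp\ve_5+\ve_4-(\kp+1)\ve_3$ and
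    $(\kp+1)\ve_4-\ve_3-\kp\ve_5$. Writing $\kp+1=\kp-(-1)$, we see that
    each lies in $\cB-\cB$.
  \end{enumerate}
  Each case is a contradiction.
\qed\end{proof}

\begin{theorem}
  \label{th:proper}
  Let $2\leq t<n$ and $\km<\kp<(t+1)\km$. Then $C$ is a tiling by $\BALL$ if
  and only if it is the lift of a perfect $t$-error-correcting code in
  $\Z_q^n$, where $q=\kp+\km+1$.
\end{theorem}

\begin{proof}
  Let $C$ be a tiling containing $\Zero$. Lemmas~\ref{lem:islow}
  and~\ref{lem:low} give $\vc(\vz_\varnothing)=-q\ve_n$. Translating and
  permuting coordinates, we see that every tiling $C$ satisfies
  $C-q\ve_i\subseteq C$ for all $i$. Both sets are tilings, so they are
  equal. Hence $C$ is invariant under $q\Z^n$, and is a lift. The converse
  was noted in Section~\ref{sec:prelim}.
\qed\end{proof}

\subsection{Tilings with $\cB(n,t,1,0)$}

Now let $\cB=\cB(n,t,1,0)$. Then \eqref{eq:pack} says that distinct
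codewords never differ by $\One_X-\One_Y$ with $|X|,|Y|\leq t$. We write
$A(\vx)$ for the support of the offset of $\vx$, so that
$\vx=\vc(\vx)+\One_{A(\vx)}$. Example~\ref{ex:twist} shows that a tiling
need not be a lift. We shall nevertheless extract a perfect code from it.
First we dispose of small dimensions.

\begin{lemma}
  \label{lem:dim}
  Suppose $\cB$ tiles $\Z^n$ and $n\geq t+2$. Then $n\geq2t+1$. If moreover
  $t\geq3$ and $n\geq2t+2$, then $n\geq t^2+t-2$.
\end{lemma}

\begin{proof}
  Let $\Zero\in C$. For a set $S$ of size $t+1$, \eqref{eq:pack} shows that
  $\One_S$ is covered by $\One_S-\One_{E(S)}$, where $E(S)\cap S=\varnothing$
  and $|E(S)|\leq t$.

  Suppose $n\leq2t$. Then no codeword has the form $\One_P+\ve_j$ with
  $j\in P$ and $|P|\leq t$. Indeed, take $S\supseteq P$ of size $t+1$. Then
  $|E(S)|\leq t-1$, and the two codewords would differ by
  $(\ve_j+\One_{E(S)})-\One_{S\sm P}\in\cB-\cB$. Applying this to a
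  translate of $C$ gives $j\notin A(-\ve_j)$ for every $j$. So $-\ve_j$ is
  covered by $-\One_{S_j}$, where $j\in S_j$, and $|S_j|=t+1$ by
  \eqref{eq:pack}. Again by \eqref{eq:pack}, two such sets are equal or
  disjoint. Hence $t+1$ divides $n$, a contradiction.

  Now let $t\geq3$ and $m\eqdef n-2t-1\geq1$. For a set $U$ of size $t+2$,
  call $a\in U$ \emph{free} if $E_a\eqdef E(U\sm\{a\})$ does not contain $a$.
  If $a,a'$ are distinct free elements, the corresponding codewords differ by
  \[ (\ve_{a'}+\One_{E_{a'}\sm E_a})-(\ve_a+\One_{E_a\sm E_{a'}}). \]
  So $E_a$ and $E_{a'}$ are disjoint subsets of $[n]\sm U$, and one of them
  has size $t$. Thus $U$ has at most $1+(t-1+m)/t$ free elements. On the
  other hand, a set $S$ equals $U\sm\{a\}$, with $a$ free, for exactly
  $t+m-|E(S)|\geq m$ pairs $(U,a)$. Averaging over $U$ gives
  $(t+2)m/(t+m)\leq(2t-1+m)/t$, that is,
  \[ m^2-(t^2-t+1)m+2t^2-t\geq0. \]
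  For $t\geq4$ the left side is negative at $m=3$ and at $m=t^2-t-3$, and
  hence between them. It therefore suffices to exclude $m\in\{1,2\}$, for
  all $t\geq3$.

  Call $S$ \emph{large} if $|E(S)|\geq m$, and \emph{small} otherwise. Since
  $|[n]\sm U|=t-1+m$, each $U$ has at most one free $a$ with $U\sm\{a\}$
  large, and at most one with $U\sm\{a\}$ small. So the proportions of large
  and of small sets are at most
  \[ \frac{t+m}{(t+2)m}\qquad\text{and}\qquad\frac{t+m}{(t+2)(t+1)}, \]
  respectively. For $m=2$ their sum is less than $1$. For $m=1$, a small set
  $S$ has $\One_S\in C$, so the small sets are disjoint and there are at most
  two. Then the sum is at most $\frac{t+1}{t+2}+2/\binom{2t+2}{t+1}<1$.
\qed\end{proof}

From now on assume that a tiling exists and that $n\geq2t+2$. Call $\vx$
\emph{outer} if $|A(\vx)|=t$, and \emph{inner} otherwise. Define
\[
I(\vx)\eqdef\{i\in[n] : i\notin A(\vx+\ve_i),\ |A(\vx+\ve_i)|\leq t-1\},
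\]
and for $i\in I(\vx)$ put $T_i\eqdef A(\vx+\ve_i)\cup\{i\}$. Equivalently,
$i\in I(\vx)$ if $\vx+2\ve_i-\One_{T_i}\in C$ for some set $T_i\ni i$ of size
at most $t$. In a lift of a perfect code, $I(\vx)=A(\vx)$. In general,
\begin{equation}
  \label{eq:mean}
  \langle|I|\rangle=\frac1{|\cB|}\sum_{|T|\leq t}|T|=\langle|A|\rangle.
\end{equation}
For distinct $i,j\in I(\vx)$, the two codewords differ by the non-zero vector
$(\ve_i+\One_{T_j\sm\{j\}})-(\ve_j+\One_{T_i\sm\{i\}})$. Therefore
\begin{equation}
  \label{eq:tour}
  j\in T_i\quad\text{or}\quad i\in T_j.
\end{equation}
Counting pairs gives $|I(\vx)|\leq2t-1$. If $\vx$ is inner, then clearly
$I(\vx)\subseteq A(\vx)$.

A \emph{link} is a pair $(\vy,j)$ with $\vy$ inner and $j\in A(\vy)$. Note
that $j\notin A(\vy+\ve_j)$, since otherwise the tile covering $\vy+\ve_j$
would cover $\vy$ with $j\notin A(\vy)$. The link is \emph{rising} if
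$|A(\vy+\ve_j)|>|A(\vy)|$. It is \emph{broken} if $|A(\vy+\ve_j)|=t$, which
is equivalent to $j\notin I(\vy)$. Broken links are rising. We define the
\emph{depth} of the link to be $t-1-|A(\vy)|$, and put
\[ \beta(\vy,j)\eqdef|A(\vy+\ve_j)\sm A(\vy)|. \]
If $\Omega$ is the density of broken links, then \eqref{eq:mean} reads
\begin{equation}
  \label{eq:balance}
  \big\langle(|I|-t)\cdot 1_{\text{outer}}\big\rangle=\Omega.
\end{equation}
Thus broken links must be compensated by points with $|I(\vx)|>t$. We show
that such points in turn require more broken links than there are.

An \emph{arc} $i\to j$ at $\vx$ is a pair $i,j\in I(\vx)$ with $i\notin T_j$.
By \eqref{eq:tour} we have $j\in T_i$, so the arc determines the link
$(\vx+\ve_i,j)$, for which
\[ A(\vx+\ve_i)=T_i\sm\{i\},\qquad
   A(\vx+\ve_i+\ve_j)=(T_j\sm\{j\})\cup\{i\}. \]
This link has depth $t-|T_i|$ and $\beta=1+|T_j\sm T_i|$. It is rising if and
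only if $|T_i|\leq|T_j|$. A link $(\vy,j)$ comes from at most $\beta(\vy,j)$
arcs, since $i$ must lie in $A(\vy+\ve_j)\sm A(\vy)$ and
$\vx=\vy-\ve_i$.

\begin{lemma}
  \label{lem:weight}
  Give an arc $i\to j$ weight $0$ if $|T_i|>|T_j|$. Otherwise give it weight
  \[
  \frac{2}{1+|T_j\sm T_i|}\ \text{ if } |T_i|=t,\qquad
  1\ \text{ if } |T_i|=t-1,\qquad
  2\ \text{ if } |T_i|\leq t-2.
  \]
  Then the total weight of the arcs at $\vx$ is at least $3(|I(\vx)|-t)$.
\end{lemma}

\begin{proof}
  Write $I=I(\vx)$, and assume $\Delta\eqdef|I|-t\geq1$. Let
  $V\eqdef\{i\in I:|T_i|=t\}$, $W\eqdef I\sm V$ and $r\eqdef|V|$. Let $X$ be
  the number of arcs from $W$ to $V$, and $Y$ the number of arcs inside $V$.
  For $j\in V$ put $u_j\eqdef|T_j\sm I|$. Then $j$ receives
  $|I\sm T_j|=\Delta+u_j$ arcs. Also, two elements span at most one arc, by
  \eqref{eq:tour}. Hence
  \begin{equation}
    \label{eq:XY}
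    X+Y=r\Delta+\sum_{j\in V}u_j,\qquad
    X\geq X_0\eqdef r\Delta-\binom r2=\frac{r(2\Delta-r+1)}2.
  \end{equation}
  An arc $i\to j$ inside $V$ has
  $\beta\leq1+u_j+|I\sm T_i|=1+\Delta+u_i+u_j$. For $r\geq1$, summing over
  these arcs gives
  \[ \sum\beta\leq(1+\Delta)Y+(r-1)\sum_{j\in V}u_j
     =(r+\Delta)Y-(r-1)(r\Delta-X). \]
  Apply the inequality $1/\beta\geq2/\tau-\beta/\tau^2$ with
  $\tau=(r+\Delta)/2$. It shows that the arcs into $V$ have total weight at
  least
  \begin{equation}
    \label{eq:phi}
    X+\gamma(r\Delta-X),\qquad\text{where }
    \gamma\eqdef\frac{8(r-1)}{(r+\Delta)^2}\leq1.
  \end{equation}
  This bound is non-decreasing in $X$. We distinguish four cases.
  \begin{enumerate}
  \item $r\geq2\Delta+1$. Then $r\geq3$, and \eqref{eq:phi} is at least
    \[ \gamma r\Delta\geq\frac{32r(r-1)}{(3r-1)^2}\,\Delta\geq3\Delta. \]
  \item $\Delta+2\leq r\leq2\Delta$. Then $2(r-1)\geq r+\Delta$, and
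    \eqref{eq:phi} is at least
    \[ X_0+\gamma\binom r2\geq X_0+r=\frac{r(2\Delta-r+3)}2. \]
    This is concave in $r$, and is at least $3\Delta$ at both endpoints.
  \item $2\leq r\leq\Delta+1$. Then $|W|\geq t-1$. An element $i\in W$ sends
    at most $|T_i\cap V|$ arcs to $V$. If $|T_i|\leq t-2$, they have weight
    $2$. If $|T_i|=t-1$, they have weight $1$, and $i$ receives
    $|W\sm T_i|\geq|T_i\cap V|$ arcs from $W$, each of weight at least $1$.
    So the arcs starting in $W$ have total weight at least $2X$. For
    $\Delta\geq2$,
    \[ 2X\geq r(2\Delta-r+1)\geq\min\{4\Delta-2,\Delta(\Delta+1)\}
       \geq3\Delta. \]
    For $\Delta=1$ we have $r=2$ and $X\geq1$, and only $X=1$ needs
    attention. Then \eqref{eq:XY} gives $Y=1$ and $u_j=0$ on $V$. The arc
    inside $V$ has $\beta\leq2$, and supplies the missing weight $1$.
  \item $r\leq1$. Then $m\eqdef|W|-(t-1)=\Delta+1-r\geq1$. List $W$ as
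    $i_1,i_2,\dots$ in non-increasing order of $|T_i|$, and let $h\leq m+1$.
    If $|T_{i_h}|=t-1$, then $i_h$ receives at least $m$ arcs from $W$.
    Otherwise it receives at least $m+2-h$ arcs from later elements. All
    these arcs have weight at least $1$, and there are at least $m(m+3)/2$
    of them. For $r=0$ this is $(\Delta+1)(\Delta+4)/2\geq3\Delta$. For
    $r=1$ it is at least $2\Delta$, and $X\geq\Delta$. \qed
  \end{enumerate}
\end{proof}

\begin{lemma}
  \label{lem:norise}
  Almost every tiling has no rising link, and satisfies $|I(\vx)|=t$ at every
  outer point $\vx$.
\end{lemma}

\begin{proof}
  Let $\rho_d$ be the density of rising links of depth $d$. The rising links
  of depth $0$ are exactly the broken links of depth $0$. Write $\sum_d$ for
  a sum over the rising links of depth $d$, in the sense of density. By
  \eqref{eq:balance} and Lemma~\ref{lem:weight},
  \begin{equation}
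    \label{eq:main}
    3\Omega\leq3\big\langle\max\{|I|-t,0\}\big\rangle
    \leq2\rho_0+\sum\nolimits_1\beta
      +2\sum_{d\geq2}\Big(\sum\nolimits_d\beta\Big).
  \end{equation}
  A broken link has $\beta\leq t$, and an unbroken link has $\beta\leq t-1$.
  Subtract $3$ for each broken link, on both sides. This gives
  \begin{equation}
    \label{eq:main2}
    \rho_0\leq\sum\nolimits_1\kappa+(2t-2)\sum_{d\geq2}\rho_d,
  \end{equation}
  where $\kappa=t-3$ for a broken link and $\kappa=\beta$ for an unbroken
  one. If $t=2$, all links have depth $0$, so $\rho_0=0$.

  Let $t\geq3$. By Lemma~\ref{lem:dim}, $D\eqdef n-3t+3\geq(t-1)^2$. Take a
  rising link $(\vy,j)$ of depth $d\geq1$, and put $\vx\eqdef\vy+\ve_j$. We
  assign to it at least $D$ \emph{children} $(\vy+\ve_l,j)$, each a rising
  link of depth $d-1$.
  \begin{itemize}
  \item If the link is unbroken, take $l\notin A(\vy)\cup A(\vx)$. There are
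    at least $n-2t+3$ choices, and $A(\vx+\ve_l)=A(\vx)\cup\{l\}$. The child
    is rising and has the same $\beta$.
  \item If it is broken, take $l\notin A(\vy)\cup I(\vx)$. There are at least
    $n-(t-2)-(2t-1)=D$ choices. As $\vx$ is outer, $l\notin A(\vx+\ve_l)$.
    As $l\notin I(\vx)$, it follows that $|A(\vx+\ve_l)|=t$. So the child is
    broken.
  \end{itemize}
  A link $(\vy,j)$ is the child of at most one link for each
  $l\in A(\vy)\sm\{j\}$. Therefore
  \begin{equation}
    \label{eq:rho}
    D\rho_1\leq(t-2)\rho_0,\qquad D\rho_{d+1}\leq(t-3)\rho_d\quad(d\geq1).
  \end{equation}
  Since $D-t+3\geq(t-1)(t-2)$, summing a geometric series gives
  \[ (2t-2)\sum_{d\geq2}\rho_d
     \leq\frac{2(t-1)(t-2)(t-3)}{D(D-t+3)}\,\rho_0
     \leq\frac{2(t-3)}D\,\rho_0. \]
  Next, consider a broken link $(\vy,j)$ of depth $0$, and put
  $s\eqdef|A(\vy)\cap A(\vy+\ve_j)|$. It has at most $s$ unbroken parents,
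  each with $\beta=t-s$, and at most $t-2-s$ broken parents. The sum of
  $\kappa$ over its parents is at most
  \[ s(t-s)+(t-2-s)(t-3)=(t-2)(t-3)+s(3-s)\leq t^2-5t+8. \]
  Hence $D\sum_1\kappa\leq(t^2-5t+8)\rho_0$. Substituting in
  \eqref{eq:main2},
  \[ \rho_0\leq\frac{(t-1)(t-2)}D\,\rho_0\leq\frac{t-2}{t-1}\,\rho_0. \]
  So $\rho_0=0$, and by \eqref{eq:rho} all $\rho_d$ vanish.

  For every $t\geq2$, then, there are almost surely no rising links. By
  \eqref{eq:main}, almost surely $|I(\vx)|\leq t$ everywhere. Finally,
  \eqref{eq:balance} with $\Omega=0$ gives equality at the outer points.
\qed\end{proof}

Put $\ve_0\eqdef\Zero$, and consider a tiling as in Lemma~\ref{lem:norise}.
For $\vc\in C$ the link $(\vc+\ve_j,j)$ is not rising. So there is a unique
$a^+(\vc,j)\in\{0,1,\dots,n\}\sm\{j\}$ with
\[ \sigma_j(\vc)\eqdef\vc+2\ve_j-\ve_{a^+(\vc,j)}\in C. \]
The map $\sigma_j$ is injective by \eqref{eq:pack}. Its image therefore has
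the same density as $C$, and it is almost surely onto. We now fix one tiling
$C$ that satisfies Lemma~\ref{lem:norise} and for which every $\sigma_j$ is
onto. Put $a^-(\vc,j)\eqdef a^+(\sigma_j^{-1}(\vc),j)$.

\begin{lemma}
  \label{lem:swap}
  Let $\vc\in C$, and let $i,j\in[n]$ be distinct, with $a^+(\vc,j)\neq i$
  and $a^-(\vc,i)\neq j$. Then $\vc+2\ve_j-2\ve_i\in C$.
\end{lemma}

\begin{proof}
  We first show that every link $(\vy,l)$ has $\beta\leq1$, by induction on
  $|A(\vy)|$. Put $Q\eqdef A(\vy)\sm\{l\}$, $a\eqdef a^+(\vc(\vy),l)$ and
  $\vy'\eqdef\sigma_l(\vc(\vy))+\One_Q$, so that $\vy+\ve_l=\vy'+\ve_a$. If
  $a\notin Q$, then $A(\vy+\ve_l)\subseteq Q\cup\{a\}$. If $a\in Q$, apply
  the induction hypothesis to the link $(\vy',a)$.

  Suppose $\vz\eqdef\vc+2\ve_j-2\ve_i\notin C$. By \eqref{eq:pack}, there is
  at most one set $P$ with $|P|\leq t$ and $\vz+\One_P\in C$, and it is not
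  empty. Choose a set $Q$ of size $t-2$ that avoids $i$, $j$, $a^+(\vc,j)$,
  $a^-(\vc,i)$, and one element of $P$ if $P$ exists. This is possible as
  $n\geq t+3$. Let $\vx\eqdef\vc+\One_Q+\ve_j-\ve_i$. Then $i\in I(\vx)$, and
  $T_i=Q\cup\{i,j\}$ has size $t$.

  If $\vx$ were inner, $(\vx,i)$ would be a link that is not rising and has
  $\beta\leq1$. So $Q\cup\{j\}=A(\vx+\ve_i)$ would consist of
  $A(\vx)\sm\{i\}$ and one further element $a$. Then
  $\vc=\vc(\vx)+2\ve_i-\ve_a$, and $a^-(\vc,i)=a\in Q\cup\{j\}$, which is
  false. Hence $\vx$ is outer, and $I\eqdef I(\vx)$ has size $t$.

  Every arc $l'\to l$ at $\vx$ gives a link that is not rising and has
  $\beta=1$, which means that $T_l\subsetneq T_{l'}$. An element $l\in I$
  with $T_l\neq I$ receives an arc. It follows, by downward induction on
  $|T_l|$, that $T_l\subseteq I$ for all $l\in I$. In particular $I=T_i$ and
  $j\in I$.

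  If $i\notin T_j$, the arc $i\to j$ gives
  $i\in A(\vc+2\ve_j+\One_Q)\subseteq Q\cup\{a^+(\vc,j)\}$, which is false.
  So $i\in T_j$, and the codeword $\vx+2\ve_j-\One_{T_j}$ equals
  $\vz+\One_{I\sm T_j}$ with $I\sm T_j\subseteq Q$. This contradicts the
  choice of $Q$.
\qed\end{proof}

For $\vc\in C$, the sets
\[ K_a(\vc)\eqdef\{i\in[n] : a^-(\vc,i)=a\}
   =\{i\in[n]\sm\{a\} : \vc+\ve_a-2\ve_i\in C\},\qquad 0\leq a\leq n, \]
partition $[n]$. Call $\vc$ \emph{plain} if $K_0(\vc)=[n]$. For $a\in[n]$,
call it \emph{$a$-twisted} if $K_a(\vc)=[n]\sm\{a\}$ and $K_0(\vc)=\{a\}$.
Define
\[ \ell_a(\vx)\eqdef\sum_{i\neq a}x_i,\qquad
   \Lambda_a\eqdef\{\vx\in2\Z^n : \ell_a(\vx)=0\}. \]

\begin{lemma}
  \label{lem:twist}
  Every codeword is plain or $a$-twisted for some $a\in[n]$. If $\vc$ is
  $a$-twisted, then all points of $\vc+\Lambda_a$ are $a$-twisted codewords.
\end{lemma}

\begin{proof}
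  Let $0\leq a\leq n$, $i\in K_a(\vc)$ and $\vc^*\eqdef\vc+\ve_a-2\ve_i$. For
  $j\notin\{i,a\}$, at least one of $\vc^*+\ve_i-2\ve_j$ and
  $\vc^*+2\ve_i-2\ve_j$ is a codeword, by Lemma~\ref{lem:swap}. At most one
  is, by \eqref{eq:pack}. Also $a\notin K_i(\vc^*)$, since
  $\vc-\ve_a-\ve_i\notin C$. Hence
  \begin{equation}
    \label{eq:K}
    K_i(\vc^*)=[n]\sm(K_a(\vc)\cup\{a\}).
  \end{equation}

  Suppose $a\neq0$ and $k\eqdef|K_a(\vc)|\in[1,n-2]$. The pair $(\vc,a)$
  produces $k$ pairs $(\vc^*,i)$, each with $|K_i(\vc^*)|=n-1-k$. Each of
  these determines $(\vc,a)$, through $\sigma_i$. Repeating the step $2m$
  times produces $(k(n-1-k))^m\geq2^m$ distinct pairs, whose codewords lie
  within distance $6m$ of $\vc$. This is impossible for large $m$. So for
  $a\neq0$ the set $K_a(\vc)$ is either empty or $[n]\sm\{a\}$, and the first
  assertion follows.

  Let $\vc$ be $a$-twisted. By \eqref{eq:K}, $\vc-2\ve_a$ is $a$-twisted.
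  Next, $a^+(\vc,j)\in\{0,a\}$ for every $j$. Indeed, if
  $a^+(\vc,j)=i\neq0$, then $\sigma_j(\vc)$ is $i$-twisted, and so is
  $\sigma_j(\vc)-2\ve_i$. This gives $\vc-2\ve_i\in C$, so $i=a$. In
  particular $\vc+2\ve_a\in C$. By \eqref{eq:K} we have
  $K_0(\vc+2\ve_a)=\{a\}$, so this codeword is $a$-twisted.

  Finally, let $i,j\neq a$ be distinct. Lemma~\ref{lem:swap} gives
  $\vz\eqdef\vc+2\ve_j-2\ve_i\in C$. Since
  $\vz+\ve_a-2\ve_j=\vc+\ve_a-2\ve_i\in C$, the codeword $\vz$ is
  $a$-twisted. The steps $\pm2\ve_a$ and $2\ve_j-2\ve_i$ generate
  $\Lambda_a$.
\qed\end{proof}

\begin{lemma}
  \label{lem:code}
  There is a perfect $t$-error-correcting code in $\Z_2^n$.
\end{lemma}

\begin{proof}
  Call a coset of $\Lambda_a$ \emph{full} if it is contained in $C$. Let
  $\Gamma$ be a full coset, and let $j\neq a$. We claim that, for each sign,
  exactly one of the cosets $\Gamma\pm2\ve_j$ and $\Gamma\pm2\ve_j+\ve_a$ is
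  full. By \eqref{eq:pack} they cannot both be.

  Each $\vc\in\Gamma$ has $a\in K_0(\vc)$, so it is plain or $a$-twisted. By
  Lemma~\ref{lem:twist}, all of them are of the same kind. This proves the
  claim for the minus sign. For the plus sign, let $i\eqdef a^+(\vc,j)$ with
  $\vc\in\Gamma$. If $i\notin\{0,a\}$, then $\sigma_j(\vc)$ would differ by
  $\ve_i$ from $\vc+2\ve_j-2\ve_i\in\Gamma$, which is impossible. If $i=a$
  for some $\vc$, then $\sigma_j(\vc)$ is $a$-twisted, and its coset is full.
  Otherwise $\Gamma+2\ve_j$ is full.

  By the claim, $\Gamma$ extends uniquely to a sequence of full cosets, one
  for each value of $\ell_a$ in $\ell_a(\Gamma)+2\Z$, all congruent modulo
  $2$ outside coordinate $a$. We call their union a \emph{strand}. A strand
  has density $2^{-n}$. If it contains $\vy$, then it contains every codeword
  of the form $\vy\pm2\ve_l$.

  Every codeword $\vc$ lies in a strand. This is clear if
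  $\vc+2\Z^n\subseteq C$. Otherwise, steps $\pm2\ve_l$ within $C$ lead from
  $\vc$ to a codeword $\vc'$ for which some $\vc'-2\ve_j$ or $\vc'+2\ve_j$ is
  not in $C$. Then $\vc'$ or $\sigma_j(\vc')$ is twisted. The strand of this
  twisted codeword contains $\vc'$, and hence $\vc$.

  Two strands with a common point $\vy$ coincide. This is clear if they
  belong to the same index $a$. If they belong to $a\neq a'$, take
  $j\notin\{a,a'\}$. For each $m\in\Z$ they contain points
  $\vy+2m\ve_j+\epsilon\ve_a$ and $\vy+2m\ve_j+\epsilon'\ve_{a'}$ with
  $\epsilon,\epsilon'\in\{0,1\}$. By \eqref{eq:pack},
  $\epsilon=\epsilon'=0$, so both strands equal $\vy+2\Z^n$. Thus the strands
  partition $C$.

  In each strand choose the coset on which $\ell_a\in\{0,1\}$, and reduce it
  modulo $2$ to a word of $\Z_2^n$. Suppose that two chosen cosets $\Gamma$
  and $\Gamma'$, with indices $a$ and $a'$, give words at distance at most
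  $2t$. If $a\neq a'$, then $\Lambda_a+\Lambda_{a'}=2\Z^n$, so
  $\Gamma-\Gamma'$ is a whole class modulo $2$. If $a=a'$, it consists of the
  vectors of such a class with a prescribed value of $\ell_a$ in
  $\{0,\pm1\}$. In either case we can put signs on the at most $2t$ odd
  coordinates so as to obtain an element of $\Gamma-\Gamma'$ with at most $t$
  entries $1$ and at most $t$ entries $-1$. By \eqref{eq:pack} this element
  is $\Zero$, so the two strands coincide.

  The words therefore form a code of minimum distance at least $2t+1$, with
  one word for each strand. Comparing densities, there are $2^n/|\cB|$
  strands. So the code is perfect.
\qed\end{proof}

\begin{theorem}
  \label{th:binary}
  Let $2\leq t<n$. Then $\cB(n,t,1,0)$ tiles $\Z^n$ if and only if $n=t+1$,
  $n=2t+1$, or $(n,t)=(23,3)$. In each of these cases it also lattice-tiles
  $\Z^n$.
\end{theorem}

\begin{proof}
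  For $n=t+1$, the map $\vx\mapsto\sum_i2^{i-1}x_i \bmod (2^n-1)$ is a
  bijection from $\cB$ to $\Z_{2^n-1}$, so its kernel is a tiling
  \cite{Ste90,BuzEtz13}. In the other two cases, lift the repetition code or
  the binary Golay code.

  Conversely, suppose a tiling exists and $n\notin\{t+1,2t+1\}$. Then
  $n\geq2t+2$ by Lemma~\ref{lem:dim}. Lemma~\ref{lem:code} and
  Theorem~\ref{th:hamming} give $(n,t)=(23,3)$.
\qed\end{proof}

\section{Conclusion}
\label{sec:conclude}

We have classified the tilings by $\BALL$, or their parameters, in two
ranges, in all dimensions and with no assumption on the centers. In the range
of Theorem~\ref{th:proper} we have $q\geq4$, and a lattice tiling is the lift
of a subgroup of $\Z_q^n$. Theorem~\ref{th:hamming} therefore gives the
following.

\begin{corollary}
  Let $2\leq t<n$ and $\km<\kp<(t+1)\km$.
  \begin{enumerate}
  \item $\BALL$ does not lattice-tile $\Z^n$.
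  \item If $t\geq3$, or if $\kp+\km+1$ is a prime power, it does not tile
    $\Z^n$.
  \item If $t=2$, it tiles $\Z^n$ if and only if there is a perfect
    $2$-error-correcting code of length $n$ over $\kp+\km+1$ symbols.
  \end{enumerate}
\end{corollary}

The codes in the last item are conjectured not to exist. Bennett
\cite{Ben26} has excluded them for every alphabet size that is not a prime
power and has no prime factor above $13$. Adding Theorem~\ref{th:binary}
gives a complete answer for lattices when the two magnitudes differ by one.

\begin{corollary}
  Let $2\leq t<n$ and $k\geq0$. Then $\cB(n,t,k+1,k)$ lattice-tiles $\Z^n$ if
  and only if $k=0$ and either $n\in\{t+1,2t+1\}$ or $(n,t)=(23,3)$. For
  $t\geq3$ the same condition characterizes the existence of an arbitrary
  tiling.
\end{corollary}

Our results do not cover the symmetric balls, nor the balls with
$\kp\geq\max\{2,(t+1)\km\}$. The count \eqref{eq:count} needs the near
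points to be numerous compared with the far points. In the averaging
argument for $\km=0$, the number of arcs charged to one broken link grows by
a factor of up to $\kp$. It is natural to ask whether, for all $\kp>\km$ and
$2\leq t<n$, every ball that tiles is either a chair or has the parameters of
a perfect code in the Hamming metric.

\end{document}
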